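\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Quantum Spin Effects on the Temperature and Pressure Dependence\\
of the Resistivity of the Manganese Oxides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paramagnetic resistivity of the Kondo lattice model with quantum spins
is obtained analytically on the Bethe lattice of large connectivity, for any
exchange coupling and doping $0<x<1$, in the limit of large spin $S$ with
$\ln(t/T)/S$ fixed. We remove the local spin exactly and show that every
vertex correction of the remaining fermion problem vanishes in this limit.
The density of states and the resistivity are then those of classical spins
at the same filling, with an exchange field that runs according to a single
differential equation. We also give the complete correction of order $1/S$
at fixed temperature, on both sides of the magnetic transition. In the
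paramagnet, pressure acts like cooling, even at infinite Hund's coupling.
Both lower the resistivity for $x\geq1/2$, whereas for $x<1/2$ and strong
coupling they first raise it. At $x=0.3$ the rise is less than $18\%$.
\end{abstract}
\maketitle

\section{Introduction}
The doped manganites La$_{1-x}A_x$MnO$_3$ become metallic ferromagnets on
cooling, and their resistivity near the Curie temperature $T_c$ responds
strongly to magnetic field and to pressure~\cite{review,pressure}. The usual
starting point is double exchange~\cite{zener}, that is, the Kondo lattice
model (KLM) with a ferromagnetic Hund's coupling to local spins $S=3/2$.
Kee and Hong~\cite{kee} treated this model on the Bethe lattice of large
connectivity with an approximate continued fraction. They found a drop of
the resistivity below $T_c$ but no response to pressure above it, and left
open whether the model or the approximation was responsible.

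For classical spins the large-connectivity problem has been solved
exactly~\cite{furukawa,millis}. The paramagnet is then a static alloy. Its
resistivity is independent of $T$ when $T$ is small compared with the
hopping $t$, and at infinite Hund's coupling it is independent of $t$ as
well. Less is known for quantum spins. Kubo's solution~\cite{kubo} holds for
an empty band. Edwards, Green, and Kubo~\cite{egk} extended it to finite
filling by a decoupling with no small parameter, and again found a nearly
constant paramagnetic resistivity. The $1/S$ expansions of
Ref.~\cite{spinwave} start from the ordered state. Numerical solutions show
that the quantum paramagnet is not a Fermi liquid~\cite{biermann}. The most
complete transport study is that of Pintar {\it et al.}~\cite{pintar} for
antiferromagnetic coupling. They computed the resistivity by the numerical
renormalization group and explained its two weak-coupling ends by
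$1/\ln^2T$ laws. For a single impurity in a flat band, Krishnan and
Metlitski~\cite{km} obtained the whole crossover at large $S$. We know of no
corresponding solution for the lattice, where the scattering reshapes the
bath that causes it.

The aim of this work is to give that solution and to extract from it the
effects of temperature and pressure. The main results are
Eqs.~(\ref{main1}) and (\ref{main2}) for the density of states (DOS) and
Eq.~(\ref{rho}) for the resistivity. They contain all powers of
$\ln(t/T)/S$ and involve no expansion in the exchange coupling.

We use the scaling limit of Ref.~\cite{km} but a different method, which
allows a frequency-dependent bath. The local spin is first removed by a
highest-weight construction. This step is akin to the Dyson--Maleev
transformation~\cite{dyson} and to the removal of a spin $1/2$ by a
conserved quantity~\cite{ashida}. We then establish an analog of Migdal's
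theorem~\cite{migdal}, which leaves equations of the Nagaoka--Suhl
type~\cite{nagaoka}. As in Migdal's argument, we show that each omitted
skeleton graph vanishes on the self-consistent solution. We do not prove
that the sum of these graphs converges. The first-order result at fixed
temperature is derived separately and does not depend on this point.

The local spin is removed in Sec.~II, and the DOS is derived in Sec.~III.
Section~IV treats the resistivity, and Sec.~V contains our conclusions.

\section{Formalism}
We consider
\begin{equation}
H=-\frac{t}{\sqrt q}\sum_{\langle ik\rangle,\sigma}
(c^\dagger_{i\sigma}c_{k\sigma}+{\rm h.c.})
-2j\sum_i{\bf S}_i\cdot{\bf s}_i ,
\label{H}
\end{equation}
where ${\bf S}_i$ is a quantum spin of length $S$, ${\bf s}_i$ is the
electron spin, and the coordination number $q$ tends to infinity. The
filling is $n=1-x$ with $0<x<1$. We write
\begin{equation}
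\kappa=S+\tfrac12,\qquad J=j\kappa ,
\end{equation}
so that $2J$ is the splitting of the two one-electron multiplets of a site.
We set $t=1$ until Sec.~IV and write $\sigma=\pm1$ for $\uparrow,\downarrow$.

For $q\to\infty$ the model reduces to one site in a self-consistent
bath~\cite{dmft}. In the paramagnet, the inverse propagator of that site
without exchange is
\begin{equation}
a(z)=z+\mu-\Delta(z),\qquad
\Delta(z)=\sum_k\frac{v_k^2}{z-\epsilon_k}=G(z),
\label{bath}
\end{equation}
where $G$ is the local Green function. Since $G$ is the Hilbert transform of
the semicircle $A_0(\epsilon)=\sqrt{4-\epsilon^2}/2\pi$ at
$\xi=z+\mu-\Sigma(z)$, we have $\xi=G+1/G$ and $|G|\leq1$.

We now remove the local spin. Take the bath to be finite for the moment.
Let $H_0$ be the quadratic part of the single-site Hamiltonian, and let
${\bf L}$ be the spin of all electrons, those of the bath included. The
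lowering operator $Q=S^-+L^-$ commutes with the Hamiltonian. Identify two
states when their difference lies in the range of $Q$. In each multiplet of
the total spin, every state except the top one is then identified with zero.
Hence the Hamiltonian acts on the equivalence classes, with one eigenvalue
for each multiplet.

On these classes $S^-$ acts as $-L^-$. Each class therefore contains a
vector $|S\rangle\otimes\psi$, where $|S\rangle$ is the top state of the
local spin and $\psi$ is a state of the electrons. For sufficiently large
$S$ we have $(L^-)^{2S+1}=0$, and $\psi$ is unique. The Hamiltonian sends
$|S\rangle\otimes\psi$ to
$|S\rangle\otimes(H_0-2jSs^z)\psi-jS^-|S\rangle\otimes s^+\psi$, so it acts
on $\psi$ as
\begin{equation}
H_S=H_0-2jS\,s^z+jL^-s^+ .
\label{HS}
\end{equation}
A multiplet represented by $\psi$ has total spin $S+L^z$. The partition
function is thus
\begin{equation}
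\Xi={\rm Tr}\left[(2S+1+2L^z)\,e^{-\beta H_S}\right],
\label{trace}
\end{equation}
with the trace over electrons only. At fixed $j$, the coefficient of each
power of $\beta$ is a polynomial in $S$ on both sides. (On the left it is a
sum of a polynomial in $S$ and $S^z$ over $-S\leq S^z\leq S$.) The two
polynomials agree for all large $S$, so Eq.~(\ref{trace}) holds for every
$S$. The bath may now be made continuous.

The operator $L^-s^+$ equals the antisymmetrized product of its fermion
operators plus $1/4-s^z$. The extra term changes $jS$ into $J$, and all
Matsubara sums are then to be taken symmetrically. The bath enters the
interaction only through $c^\dagger_{k\downarrow}$ and $c_{k\uparrow}$,
which have no contraction with each other. Integrating it out therefore just
replaces $c_k(z)$ by $v_kc(z)/(z-\epsilon_k)$, and likewise for $\bar c_k$.
The exact action is
\begin{equation}
{\cal A}=-\sum_{z,\sigma}\bar c_\sigma(z)[a(z)+\sigma J]c_\sigma(z)
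+jT\sum_{z,z'}a[z,z']\,\bar c_\downarrow(z')c_\uparrow(z)\,s^+(z-z').
\label{action}
\end{equation}
Here $z,z'$ are imaginary Matsubara frequencies,
$s^+(\nu)=\sum_z\bar c_\uparrow(z+\nu)c_\downarrow(z)$, and
\begin{equation}
a[z,z']=\frac{a(z)-a(z')}{z-z'},\qquad a[z,z]=a'(z).
\end{equation}
This is the action of a frozen spin together with a single vertex of
strength $j=J/\kappa$. We call the pair $\bar c_\downarrow c_\uparrow$ the
bath corner of the vertex and the pair in $s^+$ its local corner.

Let $D_\sigma$ be the full propagator of the action (\ref{action}). Let
$\Lambda_\uparrow(z,z')=\Lambda_\downarrow(z',z)$ be the full vertex of
$s^+$ between an up line $z$ and a down line $z'$, with bare value 1.
Dyson's equation reads
\begin{equation}
D_\sigma^{-1}(z)=a(z)+\sigma J
+jT\sum_{z'}a[z,z']\Lambda_\sigma(z,z')D_{-\sigma}(z').
\label{dyson}
\end{equation}

The function $D_\sigma$ is auxiliary. The physical Green function is
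$2G(z)=\partial\ln\Xi/\partial a(z)$. This derivative is defined by adding a
weakly coupled bath level at energy $\epsilon$ and taking the residue at
$\epsilon=z$, to which variations of $a'$ and $a''$ do not contribute. To
treat the factor $L^z$ in Eq.~(\ref{trace}), add $-2hL^z$ to $H_S$. This
shifts the frequency of each line by $\sigma h$. With
$\Xi_h={\rm Tr}\,e^{-\beta(H_S-2hL^z)}$ and $M=(T/2)\partial_h\ln\Xi_h$ at
$h=0$, we have $\Xi=2(\kappa+M)\Xi_0$. Differentiation gives
\begin{align}
G&={\cal G}+\frac{T\,\partial_h{\cal G}}{2(\kappa+M)},\qquad
{\cal G}=\frac12\sum_\sigma Z_\sigma D_\sigma ,\label{G}\\
Z_\sigma(z)&=1+jT\sum_{z'\neq z}
\frac{\Lambda_\sigma(z,z')D_{-\sigma}(z')}{z-z'+2\sigma h},
\label{Z}
\end{align}
to be evaluated at $h=0$. The two terms of $Z_\sigma$ come from the two
terms of the action. No approximation has been made so far.

\section{Single-Particle Density of States}
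We take $\kappa\to\infty$ at fixed $J$ and $n$, and let $\ell=\ln(1/T)$ grow
in proportion to $\kappa$. Thus $j\ell$ stays finite. The symbol $o(1)$
refers to this limit, and $C$ denotes constants independent of $\kappa$.

Since $\Delta$ is analytic and $|\Delta|\leq1$ in each half plane, Cauchy's
estimate gives $|\Delta'(z)|\leq1/|z|$ on the imaginary axis. We use this
when $|z-z'|<\frac12\max(|z|,|z'|)$, and $|\Delta|\leq1$ otherwise, to get
\begin{equation}
|a[z,z']|\leq 1+C/\max(|z|,|z'|).
\label{abound}
\end{equation}
We look for a solution with the two properties
\begin{equation}
|D_\sigma(z)|\leq\frac{C}{1+|z|},\qquad
z\Delta'(z)=o(1)\quad\text{for }\pi T\leq|z|\ll1 ,
\label{cond}
\end{equation}
and verify them once it has been found.

The central step is to show that every correction to $\Lambda$ vanishes.
Consider a skeleton graph for $\Lambda$ with $k\geq1$ interaction vertices.
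We count the source $s^+$ as one more vertex, which has only a local corner.
The fields $c_\uparrow,\bar c_\downarrow$ occur only in bath corners, and
$\bar c_\uparrow,c_\downarrow$ only in local corners. Hence each line joins
a bath corner to a local corner, and the two external legs belong to local
corners. The graph has $2k$ lines and $k$ loops.

We use the standard decomposition into scales~\cite{scales}. A line has
scale $m$ if $2^{m-1}<|z|\leq2^m$. Fix the scales of all lines, and build a
spanning tree by taking lines of higher scale first. The frequencies of the
$k$ remaining lines are independent, and the sum $T\sum_z$ over one of them
gives at most $C2^m$. For each $m$, let $\gamma$ run over the connected
components formed by the lines of scale at least $m$. Suppose that $\gamma$
has $v_\gamma$ vertices, $I_\gamma$ lines, and
$b_\gamma=I_\gamma-v_\gamma+1$ loops, and that it touches $c_\gamma$ bath
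corners. Then $k-\sum b_\gamma$ independent lines lie below scale $m$, and
$k-\sum c_\gamma$ bath corners have both legs below scale $m$. By
Eqs.~(\ref{abound}) and (\ref{cond}), the contribution of this choice of
scales is at most
\begin{equation}
(C|j|)^k\prod_{m\leq0}\prod_\gamma2^{-(c_\gamma-b_\gamma)}
\prod_{m>0}\prod_\gamma2^{-(v_\gamma-1)} .
\label{graph}
\end{equation}
A skeleton graph has no tadpoles, so $v_\gamma\geq2$ and the sums over
positive scales converge. They also supply a decaying power of $|z-z'|$
when this external frequency is large, since some line must carry it.

For $m\leq0$, let $p_\gamma$ be the number of bath corners with exactly one
leg in $\gamma$, and put $r_\gamma=v_\gamma-c_\gamma$. Since
$I_\gamma=2c_\gamma-p_\gamma$, we find
\begin{equation}
c_\gamma-b_\gamma=p_\gamma+r_\gamma-1 .
\end{equation}
If $r_\gamma=p_\gamma=0$, the component has no free leg and is disconnected
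from the source. If $r_\gamma=0$ and $p_\gamma=1$, it has two free legs and
is a self-energy insertion. Neither case occurs. The exponent is therefore
at least 1, except when $p_\gamma=0$ and $r_\gamma=1$. We call such a
component marginal. It is a correction to one local corner, and the whole
graph is an example. In the sum over scales, the range of $m$ over which a
component persists gives a convergent geometric series, unless the component
is marginal. A marginal component gives at most $C\ell$.

Any two components are nested or have no vertex in common. Each marginal
component must contain a bath corner that belongs to none of its smaller
marginal components. Otherwise all its lines would lie in these, and, being
connected, it would coincide with one of them. There are thus at most $k$
marginal components. If there are fewer, the graph is
$O(j^k\ell^{k-1})=O(1/\kappa)$. If there are exactly $k$, each becomes a
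graph with one interaction vertex when its smaller marginal components are
shrunk to points. The only such skeleton graph is the bubble
\begin{equation}
B(\nu)=T\sum_z a[z+\nu,z]\,D_\uparrow(z+\nu)D_\downarrow(z).
\end{equation}
The whole graph is then a chain of bubbles, of modulus $|jB|^k$. In $B$, the
frequencies $|z|\leq2|\nu|$ and $|z|>1$ contribute $O(1)$. For the others,
$a[z+\nu,z]-1$ is an average of $-\Delta'$, which is $o(1)/|z|$ at low
frequency by Eq.~(\ref{cond}). Hence $B=o(\ell)$, and the chains vanish too.
We conclude, graph by graph and uniformly in the frequencies, that
\begin{equation}
\Lambda_\sigma=1+o(1).
\end{equation}

The second term of $G$ in Eq.~(\ref{G}) vanishes as well. A complex shift
$|h|\leq T$ changes none of the above estimates. Thus ${\cal G}$ is bounded
in that disk, and $T\partial_h{\cal G}=O(1)$ by Cauchy's estimate. Moreover,
\begin{equation}
M=\frac T2\sum_{z,\sigma}\sigma a'(z)D_\sigma(z)
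+\frac{jT^2}{2}\sum_{z,z'}\partial_ha[z+h,z'-h]\,
\Lambda_\uparrow(z,z')D_\uparrow(z)D_\downarrow(z').
\end{equation}
With $y=\max(|z|,|z'|)$, the derivative in the second sum is bounded by
$C(|\Delta'(z)|+|\Delta'(z')|+1/y)/y$. It follows that
$M=o(\ell)+j\,o(\ell^2)=o(\kappa)$, and so $G={\cal G}+O(1/\kappa)$.

We next solve Eq.~(\ref{dyson}). At frequencies of order 1 its last term is
$O(j)$, and the classical solution is recovered. Let $|z|\ll1$. The terms
with $|z'|<2|z|$ give $O(j)$ by Eq.~(\ref{abound}). So do those with
$|z'|>1$, once $z'$ is paired with $-z'$. In between we may replace
$1/(z-z')$ by $-1/z'$, again with error $O(j)$. Up to $o(1)$, therefore,
\begin{gather}
D_\sigma^{-1}=Z_\sigma a-Y_\sigma ,\nonumber\\
Z_\sigma=1-jT{\sum_{z'}}'\frac{D_{-\sigma}(z')}{z'},\qquad
Y_\sigma=-\sigma J-jT{\sum_{z'}}'\frac{a(z')D_{-\sigma}(z')}{z'},
\label{ZY}
\end{gather}
where the prime means $2|z|<|z'|<1$. This $Z_\sigma$ agrees with
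Eq.~(\ref{Z}). Indeed, for $z'$ close to $z$ the terms $z'=z\pm\nu$ of
Eq.~(\ref{Z}) cancel in pairs, up to a total of $j\,o(\ell)$.

Both $Z_\sigma$ and $Y_\sigma$ are real, because the terms $\pm z'$ are
complex conjugates. Put $z=i\omega$ with $\omega>0$, and define
$\lambda=\kappa^{-1}\ln(1/\omega)$ and $\Gamma={\rm Im}\,a$. We have
${\rm Im}\,D_\sigma=-Z_\sigma\Gamma|D_\sigma|^2$ and
${\rm Im}(aD_\sigma)=-Y_\sigma\Gamma|D_\sigma|^2$. The sums become integrals
over $\lambda$, and Eq.~(\ref{ZY}) turns into
\begin{equation}
\frac{d}{d\lambda}(Z_\sigma,Y_\sigma)
=\frac{J\Gamma}{\pi}|D_{-\sigma}|^2\,(Z_{-\sigma},Y_{-\sigma}),
\label{flow}
\end{equation}
with $(Z_\sigma,Y_\sigma)=(1,-\sigma J)$ at $\lambda=0$. Each of the two
vectors moves parallel to the other, so their determinant is conserved:
\begin{equation}
Z_\uparrow Y_\downarrow-Z_\downarrow Y_\uparrow=2J .
\label{det}
\end{equation}
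In terms of $V_\sigma=Y_\sigma/Z_\sigma$, Eq.~(\ref{G}) becomes
\begin{equation}
G=\tfrac12(g_\uparrow+g_\downarrow),\qquad g_\sigma=\frac1{a-V_\sigma}.
\label{alloy}
\end{equation}
This is the Green function of a classical spin with a running exchange field
$(V_\downarrow-V_\uparrow)/2$. We denote the inverse of that field by $u$.
By Eq.~(\ref{det}), $u=Z_\uparrow Z_\downarrow/J$. With
$A_\sigma=-{\rm Im}\,g_\sigma/\pi$, Eq.~(\ref{flow}) gives
\begin{equation}
\frac{dV_\sigma}{d\lambda}=\frac{2\sigma A_{-\sigma}}{u^2},\qquad
\frac{du}{d\lambda}=A_\uparrow+A_\downarrow .
\label{dV}
\end{equation}
The second equation has the form of Anderson's scaling law~\cite{anderson}.
Here, however, it holds at every coupling, with the full DOS in place of the
bare one. As a check, take a fixed flat bath $a=i\Gamma$. Integration gives
$\Gamma u-1/(\Gamma u)=2X/\pi\kappa$, where $X=\ln(T_0/\omega)$ and $T_0$ is
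a constant. Then $1-i\Gamma G=\frac12(1-X/\sqrt{X^2+\pi^2\kappa^2})$. This
agrees at large $S$ with Hamann's formula~\cite{nagaoka} and with
Ref.~\cite{km}.

On the lattice the bath runs too, since $a=\mu-G$ at low frequency.
Introduce phase shifts by
$Y_\sigma-Z_\sigma a=|D_\sigma|^{-1}e^{-i\delta_\sigma}$, with
$0<\delta_\sigma<\pi$ at $\lambda=0$. Then
\begin{equation}
g_\sigma=-\Gamma^{-1}e^{i\delta_\sigma}\sin\delta_\sigma ,\qquad
V_\sigma-{\rm Re}\,a=\Gamma\cot\delta_\sigma .
\label{phase}
\end{equation}
Let $F(\delta)=(\delta-\sin\delta\cos\delta)/\pi$. Since
$\Gamma=-{\rm Im}\,G$, we have
${\rm Im}\,G^2=\sum_\sigma\sin\delta_\sigma\cos\delta_\sigma$. This gives a
counting formula of Lloyd's type~\cite{lloyd},
\begin{equation}
\tilde n\equiv F(\delta_\uparrow)+F(\delta_\downarrow)
=2-\frac1\pi{\rm Im}\Big[\sum_\sigma\ln(\mu-G-V_\sigma)+G^2\Big].
\end{equation}
The bracket is stationary in $G$ by Eq.~(\ref{alloy}). Hence
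$\partial\tilde n/\partial\mu=A_\uparrow+A_\downarrow$ and
$\partial\tilde n/\partial V_\sigma=-A_\sigma$. The first relation shows
that at $\lambda=0$ the number $\tilde n$ is the integrated classical DOS.
It equals $n$, because the frequencies $|\omega|\ll1$ carry negligible
weight. The second relation, together with Eq.~(\ref{dV}), gives
$d\tilde n/d\lambda=0$. The running classical problem therefore has the true
filling at every scale.

Equation (\ref{phase}) now yields
\begin{equation}
F(\delta_\uparrow)+F(\delta_\downarrow)=n,\qquad
\Gamma^2=\frac{\sin^2\delta_\uparrow+\sin^2\delta_\downarrow}{2},\qquad
u=\frac{2\sin\delta_\uparrow\sin\delta_\downarrow}{\Gamma\sin\phi},
\label{main1}
\end{equation}
where $\phi=\delta_\uparrow-\delta_\downarrow$. These relations define a
function $\Gamma(u)$ for each filling. With $t$ restored, the DOS per spin
near the Fermi level is
\begin{equation}
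N(\omega)=\frac{\Gamma(u)}{\pi t},\qquad
\int_{t/J}^{u}\frac{du'}{\Gamma(u')}
=\frac{2}{\pi\kappa}\ln\frac{t}{\max(|\omega|,T)} .
\label{main2}
\end{equation}

It remains to verify Eq.~(\ref{cond}) and the passage to real frequency.
We show in Sec.~IV that $\Gamma$ stays bounded away from zero. By
Eq.~(\ref{det}), $Z_\sigma$ and $Y_\sigma$ never vanish together, so
$D_\sigma$ is bounded on any finite range of $\lambda$. Next, $\lambda$
changes by $O(1/\kappa)$ over any fixed ratio of frequencies. On that scale
$G$ tends to a constant at the Matsubara points. These points determine a
bounded analytic function, so by Vitali's theorem $G$ tends to the same
constant throughout the half plane on that scale. This gives
$z\Delta'=o(1)$. It also gives Eq.~(\ref{main2}) at $\omega+i\eta$, with
$\eta$ an arbitrarily small fraction of $\max(|\omega|,T)$. We always send
this fraction to zero after $\kappa\to\infty$.

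Finally we obtain the full correction of order $1/\kappa$ at fixed $T$. The
argument is independent of the preceding one and allows a spin-polarized
bath. The operators $\hat m^a=S^a/\kappa$ obey
$[\hat m^a,\hat m^b]=i\epsilon^{abc}\hat m^c/\kappa$. Bring a product of $k$
of them into symmetric order. The normalized trace of a symmetric product
equals the average over unit vectors ${\bf m}$ up to $O(\kappa^{-2})$, since
along any axis it is the midpoint rule for that average. Thus
\begin{equation}
\frac{{\rm tr}\,\hat m^{a_1}\cdots\hat m^{a_k}}{2S+1}
=\int\frac{d{\bf m}}{4\pi}\Big[\prod_rm^{a_r}
+\frac{i}{2\kappa}\sum_{r<s}\epsilon^{a_ra_sc}m^c
\prod_{p\neq r,s}m^{a_p}\Big]+O(k^4/\kappa^2).
\end{equation}
We insert this in the time-ordered expansion in $J$. Its terms are bounded
by $(C\beta|J|)^k/k!$, so the total remainder is $O(\kappa^{-2})$. The
second term multiplies the classical weight by
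\begin{equation}
1+\frac{J^2}{\kappa}\int_0^\beta\!d\tau\int_0^\beta\!d\tau'\,
{\rm sgn}(\tau-\tau')\,s^-_{\bf m}(\tau)s^+_{\bf m}(\tau'),
\end{equation}
where $s^\pm_{\bf m}$ refer to the axis ${\bf m}$. We may subtract
$2(\tau-\tau')/\beta$ from the sign function. In the subtracted term one of
the time integrals generates a rigid rotation of ${\bf m}$, so that term
integrates to zero over the sphere. The new kernel has zero mean, which
removes the Hartree terms, and its other Fourier coefficients are $2i/\nu$
at real bosonic frequency $\nu$. Put
$P_\pm=(1\pm{\bf m}\cdot\bm\sigma)/2$ and
$g_{\bf m}=(z+\mu-G+J{\bf m}\cdot\bm\sigma)^{-1}$. Wick's theorem gives the
matrix equations
\begin{align}
G&=\int d{\bf m}\,{\cal P}({\bf m})\,
[g_{\bf m}+g_{\bf m}\Sigma_{\bf m}g_{\bf m}],\nonumber\\
{\cal P}({\bf m})&\propto\exp\sum_z{\rm tr}
\big[\ln g_{\bf m}^{-1}-\tfrac12\Sigma_{\bf m}g_{\bf m}\big],\label{first}\\
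\Sigma_{\bf m}(z)&=\frac{2J^2T}{\kappa}\sum_{z'\neq z}
\frac{P_+{\rm tr}[P_-g_{\bf m}(z')]-P_-{\rm tr}[P_+g_{\bf m}(z')]}{z-z'},
\nonumber
\end{align}
with ${\cal P}$ normalized to one. They hold both below and above $T_c$, and
reduce to Furukawa's equations~\cite{furukawa} when $\Sigma_{\bf m}=0$.

In the paramagnet, with $g_\sigma=1/(a+\sigma J)$, its spectral function
$A_\sigma(\epsilon)$, and the Fermi function $f$, they become
\begin{equation}
G=\frac{g_\uparrow+g_\downarrow}{2}
+\frac{J^2}{\kappa}(g_\uparrow^2K_\downarrow-g_\downarrow^2K_\uparrow),
\qquad
K_\sigma(z)=\int d\epsilon\,A_\sigma(\epsilon)
\frac{f(\epsilon)-\frac12}{z-\epsilon}.
\label{para}
\end{equation}
For an empty band $K_\sigma=-g_\sigma/2$, and Eq.~(\ref{para}) is the
expansion of Kubo's exact result~\cite{kubo}. For a partly filled band and
$|z|\sim T\ll1$ we have $K_\sigma=A_\sigma(0)\,\ell+O(1)$, which reproduces
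Eq.~(\ref{dV}) to first order. As $J\to\infty$, the only growing term is
$Jg_\uparrow^2/4\kappa$. It is a shift of $\mu$ and drops out at fixed
filling.

\section{Resistivity}
We use the same conductivity formula as Ref.~\cite{kee}, summed over spin:
\begin{equation}
\frac1\rho=\sigma_0t^2\sum_\sigma\int d\omega\,[-f'(\omega)]
\int d\epsilon\,A_0(\epsilon)
\Big[\frac1\pi{\rm Im}\frac{1}{\xi_\sigma(\omega)-\epsilon}\Big]^2 .
\label{kuboformula}
\end{equation}
Here $\sigma_0$ is a unit of conductivity fixed by the lattice constant. As
in that work, pressure is represented by an increase of $t$ at fixed $J$ and
$\sigma_0$. Together with Eq.~(\ref{first}), this formula determines the
resistivity through order $1/S$ on both sides of $T_c$. In the paramagnet it
can be evaluated in closed form.

Measure $G$ in units of $1/t$ and put $w=1-|G|^2$. From $\xi=G+1/G$ we get
\begin{equation}
\int\frac{A_0(\epsilon)\,d\epsilon}{(\xi-\epsilon)(\xi'-\epsilon)}
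=\frac{GG'}{1-GG'} .
\end{equation}
The $\epsilon$ integral in Eq.~(\ref{kuboformula}) is therefore
$[1/w-{\rm Re}(1-G^2)^{-1}]/2\pi^2$, where ${\rm Re}(1-G^2)=w+2\Gamma^2$ and
$|1-G^2|^2=w^2+4\Gamma^2$. By Eq.~(\ref{main1}),
$|g_\uparrow|^2+|g_\downarrow|^2=2$, so that
$w=|g_\uparrow-g_\downarrow|^2/4$. Since $G$ is constant across the thermal
window, we arrive at
\begin{equation}
\sigma_0\rho=\frac{\pi^2}{2}\,\frac{w}{2-w}
\Big(4+\frac{w^2}{\Gamma^2}\Big),\qquad
w=\frac{\sin^2\phi}{4\Gamma^2},
\label{rho}
\end{equation}
with $u$ taken from Eq.~(\ref{main2}) at $\omega=0$. Temperature, pressure,
coupling, and spin enter only through $u$. Equation (\ref{main2}) shows that
$u$ grows when $T$ is lowered and when $t$ is raised. Pressure thus acts
like cooling.

Take $J>0$ first. Let $F(\delta_\downarrow)$ increase from $0$ to $n/2$ at
fixed $n$. Then $\phi$ decreases from $\delta_0$ to $0$, where
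$F(\delta_0)=1-x$. Using $d\sin^2\delta/dF=\pi\cot\delta$, we find
\begin{equation}
\frac{d\Gamma^2}{dF(\delta_\downarrow)}=\frac{\pi}{\Gamma u},\qquad
\frac{d\ln u}{dF(\delta_\downarrow)}
=\frac{\pi\,(R+R^{-1}-2w)}
{2\sin\delta_\uparrow\sin\delta_\downarrow\sin\phi},
\end{equation}
where $R=\sin^2\delta_\uparrow/\sin^2\delta_\downarrow$. Both derivatives
are positive, since $w<1$. Hence $u$ runs once from $0$ to $\infty$, and
$\Gamma$ increases from $\Gamma_0=\sin\delta_0/\sqrt2$ to
$\Gamma_F=\sin\delta_F$, where $2F(\delta_F)=n$. This proves the lower bound
on $\Gamma$ used in Sec.~III. It also shows that the DOS develops a peak at
the Fermi level, whose height tends to the free-electron value as $T\to0$.

The right side of Eq.~(\ref{rho}) increases with $w$ and decreases with
$\Gamma$. Therefore $\rho$ decreases with $u$ wherever $\phi\leq\pi/2$. For
$x\geq1/2$ we have $\delta_0\leq\pi/2$, so cooling and pressure lower the
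resistivity at every coupling.

For $x<1/2$ the behavior is different. At small $u$ we have
$\delta_\downarrow\simeq\Gamma_0u/2$, while $\delta_\uparrow$ and $\Gamma$
do not change to first order. Hence $w\simeq\frac12-u\cos\delta_0/2\sqrt2$,
and
\begin{equation}
\alpha(x)\equiv\frac{d\ln\rho}{du}\Big|_{u=0}
=-\frac{\sqrt2}{3}\cos\delta_0\,
\frac{5+16\sin^2\delta_0}{1+8\sin^2\delta_0}.
\end{equation}
This is positive exactly when $x<1/2$. To first order in $t/J$ and in
$1/\kappa$, and for $T\ll t$, the pressure and temperature coefficients are
\begin{equation}
\frac{\partial\ln\rho}{\partial\ln t}
=\alpha(x)\Big[\frac tJ+\frac{\sqrt2\sin\delta_0}{\pi\kappa}\Big],\qquad
\frac{\partial\ln\rho}{\partial\ln T}
=-\alpha(x)\frac{\sqrt2\sin\delta_0}{\pi\kappa}.
\label{coeff}
\end{equation}
The term $t/J$ belongs to the classical theory. The terms in $1/\kappa$
survive at infinite Hund's coupling. Double exchange alone thus gives both a
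pressure effect above $T_c$ and, for $x<1/2$, a resistivity that rises
logarithmically on cooling.

This rise is bounded. By Eq.~(\ref{main1}), $\phi=\pi/2$ is reached at
$u_1=\sqrt2\cos\pi x$, where $w=\Gamma^2=1/2$. For $x<1/2$ the resistivity
therefore has its maximum in $0<u<u_1$. Put
$\theta=\pi-\delta_\uparrow-\delta_\downarrow$. Then
\begin{equation}
\theta+\cos\phi\sin\theta=\pi x,\qquad
w=\frac{\sin^2\phi}{2(1+\cos\phi\cos\theta)} .
\end{equation}
For $0\leq u\leq u_1$ we have $\cos\phi\leq0$ and
$\pi x\leq\theta\leq\pi/2$. The largest value of $w$ at fixed $\theta$ is
$1/(1+\sin\theta)$. Also $w\geq1/2$, because
$\cos\phi+\cos\theta=2\sin\delta_\uparrow\sin\delta_\downarrow\geq0$. In
this interval, then,
\begin{equation}
\frac12\leq w\leq\frac1{1+\sin\pi x},\qquad
\frac{\sin^2\delta_0}{2}\leq\Gamma^2\leq\frac12 .
\end{equation}
Let $\rho_\infty$ be the value at $u=0$, which is the classical resistivity
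at infinite Hund's coupling. At $x=0.3$ we have $\delta_0\simeq1.896$, and
Eq.~(\ref{rho}) gives
\begin{equation}
0.98<\rho/\rho_\infty<1.18\qquad\text{for }0\leq u\leq u_1\simeq0.83 .
\label{band}
\end{equation}
The upper bound holds for all $u\geq0$. For any doping, $w<1$ and
$\Gamma\geq\Gamma_0$ give $\rho<12\rho_\infty$.

At large $u$ we have $w\simeq1/u^2$, and the resistivity vanishes as
\begin{equation}
\sigma_0\rho\simeq\frac{\pi^4\kappa^2}{4\Gamma_F^2\ln^2(t/T)} .
\end{equation}
This is the inverse-square logarithm of a singular Fermi
liquid~\cite{biermann,pintar}, here joined to the strong-coupling regime by
one formula.

The solution also covers $J<0$. Then $u$ starts from the negative value
$t/J$. While $u<0$, Eq.~(\ref{main1}) is the ferromagnetic solution at $|u|$
with the spin labels exchanged. At $u=0$, $Z_\uparrow$ and $\delta_\uparrow$
change sign, and Eq.~(\ref{flow}) remains regular. For $u>0$ the
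substitution
$(\delta_\uparrow,\delta_\downarrow)\to
(\pi-\delta_\downarrow,-\delta_\uparrow)$
gives the ferromagnetic solution at filling $1-n$. Thus $\Gamma$ is again
bounded away from zero. For weak coupling the resistivity rises on cooling,
passes through a maximum whose height depends only on $n$, and falls to
zero. This is consistent with the finding of Ref.~\cite{pintar} that halving
the coupling moves the maxima to much lower temperature but hardly changes
their heights. That work uses the weight $(4-\epsilon^2)A_0(\epsilon)$ in
Eq.~(\ref{kuboformula}). The Hilbert transform of this weight is $3G-G^3$,
and it leads to $\rho\propto w/[\Gamma^2(2+w)]$. This expression also
increases with $w$ and decreases with $\Gamma$, so none of our conclusions
about signs depends on the choice.

We close with the range of validity. For $J>0$, $T_c$ remains proportional
to $t$ as $S\to\infty$. At very large $S$ the regime $\ln(t/T)\sim S$
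therefore describes the paramagnetic solution with order suppressed, as in
Ref.~\cite{pintar}. Above $T_c$ the controlled results are
Eqs.~(\ref{para}) and (\ref{coeff}). For $S=3/2$ and $T=0.1t$, however,
$\ln(t/T)/\kappa$ is already about $1.15$, so the higher powers matter. If
we apply Eq.~(\ref{main2}) at this spin, with $x=0.3$, $J\geq4t$, and
$0.1t\leq T\ll t$, we find $u<0.77$. The whole parameter range then falls
within Eq.~(\ref{band}). This last statement is an estimate, since we have
not bounded the corrections at $S=3/2$.

\section{Conclusion}
We have solved the paramagnetic KLM with quantum spins on the Bethe lattice
of large connectivity, in the limit of large $S$ at fixed $\ln(t/T)/S$. The
quantum problem is equivalent to the classical one at the same filling, with
an exchange field whose inverse grows at a rate set by the full DOS. We have
also given the equations for both phases through order $1/S$ at fixed
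temperature.

These results bear on the question raised in Ref.~\cite{kee}. The absence of
a pressure effect above $T_c$ is not a property of the model. Quantum spins
produce one even at infinite Hund's coupling, and its leading coefficient
changes sign at $x=1/2$. Near $x=0.3$, however, the effect is weak, and spin
fluctuations raise the resistivity by less than $18\%$ over its classical
strong-coupling value. This is far from the resistivity peak of the La--Ca
compounds, which exceeds double-exchange estimates by more than an order of
magnitude~\cite{review}. Within the large-spin theory, the peak and its
sensitivity to pressure must come from ingredients left out here, such as
spatial spin correlations~\cite{kumar}, disorder, or the coupling to the
lattice~\cite{mls,millis}.

\end{document}
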